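\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\AS}{\mathrm{AS}}
\newcommand{\Boh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rhp}[theorem]{RH problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Airy and Painlev\'e asymptotics by Taylor's formula]{Airy and Painlev\'e asymptotics for the mKdV hierarchy\\ by Taylor's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang and Zhang proved that a Schwartz class solution of the $n$-th member of the modified Korteweg--de Vries hierarchy has a complete asymptotic expansion in the self-similarity region, led by a special solution of the Painlev\'e II hierarchy. We give a short proof of this theorem. After rescaling, the Marchenko equation depends smoothly on $\eps=((2n+1)t)^{-1/(2n+1)}$ up to and including $\eps=0$, and it is uniformly invertible by Plancherel's theorem. The long-time expansion is then a Taylor expansion in $\eps$. The argument needs no steepest descent analysis and no division into cases. It also gives the Airy asymptotics that appear when the reflection coefficient vanishes at the origin.
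\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

In the region $|x|\le Ct^{1/3}$, decaying solutions of the modified Korteweg--de Vries (mKdV) equation
\[
u_t-6u^2u_x+u_{xxx}=0
\]
are described for large $t$ by the Painlev\'e II equation. This was found formally by Ablowitz and Segur \cite{AS77a,SA81}. It was proved by Deift and Zhou \cite{DZ93} with their nonlinear steepest descent method for Riemann--Hilbert (RH) problems. The leading term has since been obtained for rougher data by the $\bar\partial$ version of that method \cite{ChenLiu}, and for small data by PDE techniques; see, e.g., \cite{GPR}. An expansion to all orders is due to Charlier and Lenells \cite{CL}.

Huang and Zhang \cite{HZ} extended this expansion to the mKdV hierarchy
\begin{equation}\label{eq:mkdv}
u_t+\partial_x(\partial_x+2u)\mathcal L_n[u_x-u^2]=0,\qquad n\in\N=\{1,2,\ldots\},
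\end{equation}
where the Lenard operators are given by $\mathcal L_0f=\frac12$ and
\[
\partial_x\mathcal L_{j+1}f=(\partial_x^3+4f\partial_x+2f_x)\mathcal L_jf,\qquad \mathcal L_{j+1}0=0,\qquad j\ge0 .
\]
The proofs in \cite{CL,HZ} approximate the reflection coefficient by analytic functions, deform contours, construct a local parametrix from a perturbed Painlev\'e RH problem, and expand two nested small-norm problems. This is done twice, according to whether or not the stationary points are real.

Our aim is to show that these steps can be dispensed with. We prove an exact identity
\begin{equation}\label{eq:exact}
u(x,t)=\eps\,U(y,\eps),\qquad \eps:=((2n+1)t)^{-\frac1{2n+1}},\qquad y:=(-1)^{n+1}\eps x,
\end{equation}
in which $U$ is a $C^\infty$ function on all of $\R^2$. The function $U$ is built from the resolvent of a Hankel operator. Its smoothness comes from one integration by parts, repeated, and from Plancherel's theorem.

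The tools are classical. Passing to the self-similar limit in the linear integral equation of inverse scattering is the idea of Ablowitz and Segur \cite{AS77a,AS77b}. The limiting equation, with the Airy kernel, was used rigorously by Hastings and McLeod \cite{HM}. Schuur \cite{Schuur} used the Marchenko equation to estimate solutions on half-lines of the form $x\ge -Ct^{1/3}$. For Hankel operators in inverse scattering we refer to \cite{BM,GR}, and for their relation to RH problems and Painlev\'e hierarchies to \cite{Bothner,CCG,Kraj}. The observation added here is that the rescaled equation is smooth across $t=\infty$, so that all orders of the expansion come at once.

\subsection{Main results}
The self-similar reduction of \eqref{eq:mkdv} is the Painlev\'e II hierarchy
\begin{equation}\label{eq:PII}
\Big(\frac{d}{dx}+2q\Big)\mathcal L_n[q_x-q^2]=xq .
\end{equation}
For $-1<\rho<1$, let $q_{\AS,n}(x;\rho)$ be its generalized Ablowitz--Segur solution \cite{CCG,HZ}, which has Stokes multipliers $s_1=-s_{2n+1}=\rho$ and $s_2=\dots=s_{2n}=0$. Its definition is recalled in Section \ref{sec:PII}. The generalized Airy function is\footnote{This is the normalization used in the computations of \cite[Appendix A.2]{HZ}. The contour integrals displayed in the introductions of \cite{CCG,HZ} carry an additional factor $(-1)^{n+1}$.}
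\begin{equation}\label{eq:Ai}
\Ai_{2n+1}(y):=\frac1{2\pi}\int_\R e^{i\phi(y,k)}\,dk,\qquad \phi(y,k):=yk+\frac{k^{2n+1}}{2n+1}.
\end{equation}

Throughout, $u\in C^1([0,\infty);\mathcal S(\R))$ is the real solution of \eqref{eq:mkdv} with initial value $u_0$ in the Schwartz class $\mathcal S(\R)$; for its existence see \cite{BC,FT}. We write $r(\lambda)$ for the reflection coefficient of $u_0$, defined in \eqref{eq:r} below. The first theorem is the main result of \cite{HZ}, Theorem 1.2 there, with a larger region of uniformity.

\begin{theorem}\label{th:main}
There are smooth functions $u_1,u_2,\ldots$ on $\R$ such that, for any fixed $N\ge1$ and $M>0$,
\begin{equation}\label{eq:expansion}
u(x,t)=\sum_{j=1}^N\frac{u_j(y)}{t^{\frac j{2n+1}}}+\Boh\big(t^{-\frac{N+1}{2n+1}}\big),\qquad y=\frac{(-1)^{n+1}x}{((2n+1)t)^{\frac1{2n+1}}},
\end{equation}
as $t\to\infty$, uniformly for $y\ge-M$. In particular, \eqref{eq:expansion} is uniform for $|x|\le Ct^{1/(2n+1)}$, for any $C>0$. The leading coefficient is
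\begin{equation}\label{eq:u1}
u_1(y)=(2n+1)^{-\frac1{2n+1}}\,q_{\AS,n}\big((-1)^{n+1}y;\,ir(0)\big).
\end{equation}
\end{theorem}

The second theorem reduces to \cite[Theorem 1.3]{HZ} when $\nu=1$.

\begin{theorem}\label{th:airy}
Suppose that $r(0)=\dots=r^{(\nu-1)}(0)=0$ for some $\nu\ge1$. Then
\begin{equation}\label{eq:airy}
u_{j+1}(y)=\frac{i\,r^{(j)}(0)}{(2i)^j\,j!\,(2n+1)^{\frac{j+1}{2n+1}}}\Ai^{(j)}_{2n+1}(y),\qquad 0\le j<3\nu .
\end{equation}
In particular, if $r(0)=0$, then $u_1\equiv0$ and
\[
u_2(y)=\frac{r'(0)}{2(2n+1)^{\frac2{2n+1}}}\Ai'_{2n+1}(y),\qquad
u_3(y)=-\frac{i\,r''(0)}{8(2n+1)^{\frac3{2n+1}}}\Ai''_{2n+1}(y).
\]
\end{theorem}

The paper \cite{HZ} also contains connection formulas for $q_{\AS,n}$. That is a separate result about the ordinary differential equation \eqref{eq:PII}, and we neither use it nor reprove it.

\subsection{Organization of the paper and notation}
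In Section \ref{sec:prelim} we show that $u$ and $q_{\AS,n}$ are both given by one linear integral equation, with different data. Section \ref{sec:analysis} contains the estimates, and the theorems are deduced in Section \ref{sec:proofs}. From the literature we take only the Lax pair, the basic properties of Jost solutions, and the definition of $q_{\AS,n}$.

We use the following notation.
\begin{itemize}[leftmargin=2em]
\item $e_1,e_2$ is the standard basis of $\C^2$, $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$.
\item $L^2=L^2(0,\infty)$, $\langle g,h\rangle=\int_0^\infty g(s)h(s)\,ds$, and $X=L^2((0,\infty),(1+s)\,ds)$.
\item For $g\in X$, the Hankel operator $H_g$ on $L^2$ is
\[
(H_gh)(s):=\int_0^\infty g(s+s')h(s')\,ds'.
\]
Its Hilbert--Schmidt norm is $(\int_0^\infty s|g(s)|^2ds)^{1/2}$, so $\|H_g\|\le\|g\|_X$.
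\item For $g\in X$ continuous on $[0,\infty)$, the \emph{Marchenko equation with datum $g$} is
\begin{equation}\label{eq:M}
h=g+H_g^2h .
\end{equation}
Solutions are understood to lie in $L^2$. They are then continuous on $[0,\infty)$, and $h(0)=g(0)+\langle g,H_gh\rangle$. If $\|H_g\|<1$, the solution is unique and
\begin{equation}\label{eq:h0}
h(0)=g(0)+\big\langle g,\,H_g(I-H_g^2)^{-1}g\big\rangle .
\end{equation}
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Lax pair and scattering data}\label{sec:lax}
Equation \eqref{eq:mkdv} is the compatibility condition of $\psi_x=(-\frac{ik}2\sigma_3+u\sigma_1)\psi$ and $\psi_t=V\psi$. Here $V$ is a polynomial in $k$, $u$ and the $x$-derivatives of $u$, and it equals $(-1)^n\frac i2k^{2n+1}\sigma_3$ when $u\equiv0$; see \cite{AKNS} and \cite[Proposition 1]{CJM}. Put
\[
w(x,t):=u((-1)^{n+1}x,t),
\]
and for even $n$ replace $\psi(x,k)$ by $\sigma_3\psi(-x,-k)$. For every $n$ the Lax pair then takes the form
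\begin{equation}\label{eq:lax}
\psi_x=\Big(-\frac{ik}2\sigma_3+w\sigma_1\Big)\psi,\qquad \psi_t=V\psi,
\end{equation}
with $V\to-\frac i2k^{2n+1}\sigma_3$ as $|x|\to\infty$.

Fix $t$ and $k\in\R$. Let $\varphi$ and $\psi$ now denote the Jost solutions of the first equation in \eqref{eq:lax}, normalized by $e^{ikx/2}\varphi\to e_1$ as $x\to-\infty$ and $e^{-ikx/2}\psi\to e_2$ as $x\to+\infty$. The scattering coefficients $a(k,t)$ and $b(k,t)$ are defined by
\begin{equation}\label{eq:scat}
\varphi=a\,\sigma_1\overline\psi+b\,\psi .
\end{equation}
We use three textbook facts about real Schwartz class potentials \cite[Part One, Chapter I, \S\S5--6]{FT}.
\begin{enumerate}[label=(\alph*),leftmargin=2.2em]
\item The ratio $b/a$ is a Schwartz function of $k$, it is conjugated by $k\mapsto-k$, and $\sup_k|b/a|<1$.
\item There is an $\R^2$-valued kernel $K(x,\cdot)$, continuous, bounded and integrable on $[0,\infty)$, such that
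\[
e^{-ikx/2}\psi=e_2+\int_0^\infty K(x,s)e^{iks}\,ds,\qquad K_1(x,0)=-w(x,t).
\]
\item There is a kernel $\widetilde K(x,\cdot)\in L^1(0,\infty)$ such that
\[
e^{ikx/2}\varphi/a=e_1+\int_0^\infty\widetilde K(x,s)e^{iks}\,ds .
\]
(This is the triangular representation of $\varphi$ combined with Wiener's lemma, since $a$ has no zeros in $\im k\ge0$.)
\end{enumerate}
By \eqref{eq:lax} and the normalization at $-\infty$, we have $\varphi_t=(V+\frac i2k^{2n+1})\varphi$. Letting $x\to+\infty$ gives $a_t=0$ and $b_t=ik^{2n+1}b$. Hence
\begin{equation}\label{eq:r}
\frac{b(k,t)}{a(k,t)}=R(k)e^{ik^{2n+1}t},\qquad\text{and we set}\qquad r(\lambda):=-iR(2\lambda).
\end{equation}
By (a), $R\in\mathcal S(\R)$, $R(-k)=\overline{R(k)}$, and
\begin{equation}\label{eq:theta}
\theta:=\sup_{k\in\R}|R(k)|<1 .
\end{equation}
In particular $ir(0)=R(0)\in(-1,1)$.

\begin{remark}
The normalization of $r$ is that of \cite{CL,HZ}. To see this, let $k=2\lambda$ and $D=\operatorname{diag}(1,-i)$. Set $m=D\,(e^{ikx/2}\varphi/a,\ e^{-ikx/2}\psi)\,D^{-1}$ for $\im\lambda>0$, and $m(\lambda)=\sigma_1\overline{m(\bar\lambda)}\sigma_1$ for $\im\lambda<0$. Then \eqref{eq:scat} becomes the jump relation of those papers, with $(2,1)$ entry $r(\lambda)e^{2i(\lambda x+4^n\lambda^{2n+1}t)}$, and $w=2\lim_{\lambda\to\infty}\lambda m_{21}$.
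\end{remark}

\subsection{Marchenko equation for the mKdV hierarchy}
The following lemma is classical; compare \cite{AKNS} and \cite[Part One, Chapter II, \S4]{FT}. We include the proof to fix the signs. Let
\begin{equation}\label{eq:F}
F(x,t):=\frac1{2\pi}\int_\R R(k)e^{i(kx+k^{2n+1}t)}\,dk .
\end{equation}

\begin{lemma}\label{lem:mkdv}
For $x\in\R$ and $t\ge0$, equation \eqref{eq:M} with datum $g(s)=F(x+s,t)$ has a solution with $h(0)=w(x,t)$.
\end{lemma}

\begin{proof}
Multiply \eqref{eq:scat} by $e^{ikx/2}/a$ and use (b), (c) and \eqref{eq:r}. Suppressing $x$ in the kernels, we get
\begin{multline*}
\int_0^\infty\widetilde K(s)e^{iks}ds=\int_0^\infty\sigma_1K(s)e^{-iks}ds\\
+\Big(\int_\R F(x+s,t)e^{-iks}ds\Big)\Big(e_2+\int_0^\infty K(s')e^{iks'}ds'\Big).
\end{multline*}
This is an identity between Fourier transforms of integrable functions. Comparing the coefficients of $e^{-iks}$ for $s>0$ gives $\sigma_1K+ge_2+H_gK=0$, that is,
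\[
K_2+H_gK_1=0,\qquad K_1+g+H_gK_2=0 .
\]
So $h=-K_1$ solves \eqref{eq:M}, and $h(0)=w(x,t)$ by (b).
\end{proof}

\subsection{Marchenko equation for the Painlev\'e II hierarchy}\label{sec:PII}
Let $\alpha=\pi/(4n+2)$. Let $\Gamma$ be a smooth simple curve in the open upper half-plane which, outside a bounded set, coincides with the rays $\arg k=\pi-\alpha$ and $\arg k=\alpha$. Both $\Gamma$ and its mirror image $\overline\Gamma$ are oriented from left to right. For fixed $y\in\R$ there are $C,c>0$ such that
\begin{equation}\label{eq:decay}
|e^{i\phi(y+s,k)}|\le Ce^{-cs-c|k|^{2n+1}},\qquad k\in\Gamma,\ s\ge0 .
\end{equation}
On the arc $k=Le^{i\vartheta}$, $0\le\vartheta\le\alpha$, we have $\im\phi(y,k)\ge(\frac2\pi L^{2n+1}-|y|L)\vartheta$. The integral of $e^{i\phi}$ over this arc therefore tends to $0$ as $L\to\infty$, and the same holds for its reflection in the imaginary axis. Since $\Ai_{2n+1}$ is real, Cauchy's theorem gives
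\begin{equation}\label{eq:Aicontour}
\Ai_{2n+1}(y)=\frac1{2\pi}\int_\Gamma e^{i\phi(y,k)}dk=\frac1{2\pi}\int_{\overline\Gamma}e^{-i\phi(y,k)}dk .
\end{equation}

The function $q_{\AS,n}$ is defined through the following problem, with parameters $y\in\R$ and $-1<\rho<1$.

\begin{rhp}\label{rhp}
\hfill
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item $Y:\C\setminus(\Gamma\cup\overline\Gamma)\to\C^{2\times2}$ is analytic, with continuous boundary values $Y_+$ from above and $Y_-$ from below.
\item The boundary values are related by
\[
Y_+=Y_-\begin{pmatrix}1&0\\ \rho e^{i\phi(y,k)}&1\end{pmatrix}\ \text{on }\Gamma,\qquad
Y_+=Y_-\begin{pmatrix}1&-\rho e^{-i\phi(y,k)}\\0&1\end{pmatrix}\ \text{on }\overline\Gamma .
\]
\item $Y(k)=I+Y_1(y)k^{-1}+\Boh(k^{-2})$ as $k\to\infty$.
\end{enumerate}
\end{rhp}

By \cite[Section 2]{CCG}, this problem has a unique solution, and
\begin{equation}\label{eq:qdef}
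q_{\AS,n}((-1)^{n+1}y;\rho):=i\,(Y_1)_{12}(y)
\end{equation}
defines a real, pole-free solution of \eqref{eq:PII}. (That paper takes $\rho>0$. Conjugation by $\sigma_3$ changes the sign of $\rho$, and $\rho=0$ is trivial.) The same definition is used in \cite[Section 2.3]{HZ}. There it is written for $\Psi(\zeta)=Y(2\zeta)e^{-i\phi(y,2\zeta)\sigma_3/2}$, whose jumps are constant, and the two contours are moved until they meet at the origin.

\begin{lemma}\label{lem:PII}
Equation \eqref{eq:M} with datum $g(s)=\rho\Ai_{2n+1}(y+s)$ has a solution with $h(0)=q_{\AS,n}((-1)^{n+1}y;\rho)$.
\end{lemma}

\begin{proof}
The entry $Y_{11}$ jumps only across $\Gamma$, and $Y_{12}$ only across $\overline\Gamma$. By the Plemelj formula and Liouville's theorem,
\begin{equation}\label{eq:cauchy}
\begin{aligned}
Y_{11}(k)&=1+\frac\rho{2\pi i}\int_\Gamma\frac{e^{i\phi(y,l)}Y_{12}(l)}{l-k}\,dl,\\
Y_{12}(k)&=-\frac\rho{2\pi i}\int_{\overline\Gamma}\frac{e^{-i\phi(y,l)}Y_{11}(l)}{l-k}\,dl .
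\end{aligned}
\end{equation}
For $s\ge0$ define
\[
h(s):=\frac\rho{2\pi}\int_{\overline\Gamma}e^{-i\phi(y+s,l)}Y_{11}(l)\,dl,\qquad
\tilde h(s):=-\frac\rho{2\pi}\int_\Gamma e^{i\phi(y+s,l)}Y_{12}(l)\,dl .
\]
As $Y$ is bounded, \eqref{eq:decay} shows that $h$ and $\tilde h$ decay exponentially, and it justifies the uses of Fubini's theorem that follow. Inserting $1/z=\mp i\int_0^\infty e^{\pm izs}ds$, valid for $\pm\im z>0$, into \eqref{eq:cauchy} with $z=l-k$, we find
\[
Y_{11}(k)=1+\int_0^\infty\tilde h(s)e^{-iks}ds\ \ \text{on }\overline\Gamma,\qquad
Y_{12}(k)=-\int_0^\infty h(s)e^{iks}ds\ \ \text{on }\Gamma .
\]
Substitute these into the definitions of $h$ and $\tilde h$ and use \eqref{eq:Aicontour}. The result is $h=g+H_g\tilde h$ and $\tilde h=H_gh$, so $h$ solves \eqref{eq:M}. Finally, letting $k\to i\infty$ in \eqref{eq:cauchy} gives $i(Y_1)_{12}=h(0)$.
\end{proof}

\section{Analysis of the rescaled Marchenko equation}\label{sec:analysis}

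For $G\in\mathcal S(\R)$ and $(y,\eps)\in\R^2$, put
\begin{equation}\label{eq:f}
f_G(y,\eps):=\frac1{2\pi}\int_\R G(\eps k)\,e^{i\phi(y,k)}\,dk .
\end{equation}
The integral converges absolutely if $\eps\ne0$. If $\eps=0$, it is an improper integral equal to $G(0)\Ai_{2n+1}(y)$. We call a function of $(y,\eps)\in\R^2$ with values in a Banach space \emph{admissible} if it is $C^\infty$ and, for all $M>0$ and $m\ge0$, each of its partial derivatives (including the one of order zero) is $\Boh((1+|y|)^{-m})$ on
\[
\Omega_M:=\{(y,\eps): y\ge-M,\ |\eps|\le M\}.
\]

\subsection{Smoothness of the datum}

\begin{lemma}\label{lem:f}
The function $f_G$ is admissible, and for $j\ge0$,
\begin{equation}\label{eq:jets}
\partial_\eps^jf_G(y,0)=(-i)^jG^{(j)}(0)\Ai_{2n+1}^{(j)}(y).
\end{equation}
\end{lemma}

\begin{proof}
Fix $M$, let $(y,\eps)\in\Omega_M$, and set $p:=1+M+y+k^{2n}$. Then
\[
p\ge1+k^{2n},\qquad p\ge \frac{1+|y|}{1+M},\qquad (1+M-i\partial_k)e^{i\phi}=p\,e^{i\phi}.
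\]
Every derivative of $p$ in $(y,k)$ is $\Boh(p)$, so every derivative of $1/p$ is $\Boh(1/p)$. If $v(k)$ is smooth with bounded derivatives, integration by parts gives
\[
\int_\R v\,e^{i\phi}\,dk=\int_\R\big[(1+M+i\partial_k)(v/p)\big]e^{i\phi}\,dk,
\]
since the boundary terms are $\Boh(1/p)$. Applying this $\ell$ times, starting from $v=G(\eps k)$, we obtain
\[
f_G(y,\eps)=\sum_{j=0}^\ell\int_\R c_j(y,k)\,\eps^jG^{(j)}(\eps k)\,e^{i\phi(y,k)}\,dk
\]
on all of $\Omega_M$, where the $c_j$ and all their derivatives are $\Boh(p^{-\ell})$. Each differentiation of the integrand in $y$ or $\eps$ costs at most a factor $\Boh(1+|k|)=\Boh(p)$. With $\ell=d+m+1$, the derivatives of order at most $d$ of the integrand are therefore
\[
\Boh(p^{-m-1})=\Boh\big((1+|y|)^{-m}(1+k^{2n})^{-1}\big).
\]
We may thus differentiate under the integral sign, and $f_G$ is admissible.

For $\eps\ne0$, differentiating \eqref{eq:f} gives $\partial_\eps f_G=-i\partial_yf_{G'}$. By continuity this also holds at $\eps=0$. Iterating it yields \eqref{eq:jets}.
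\end{proof}

\subsection{Smoothness of the solution}
We now take $G=R$ and write
\[
f:=f_R,\qquad g_{y,\eps}(s):=f(y+s,\eps),\qquad H_{y,\eps}:=H_{g_{y,\eps}} .
\]

\begin{lemma}\label{lem:U}
For all $(y,\eps)\in\R^2$ we have $\|H_{y,\eps}\|\le\theta<1$, and the function
\begin{equation}\label{eq:U}
U(y,\eps):=f(y,\eps)+\big\langle g_{y,\eps},\,H_{y,\eps}(I-H_{y,\eps}^2)^{-1}g_{y,\eps}\big\rangle
\end{equation}
is admissible.
\end{lemma}

\begin{proof}
For $y\ge-M$ and $s\ge0$, the quantity $1+|y+s|$ is comparable to $1+|y|+s$. By Lemma \ref{lem:f} and dominated convergence, $g_{y,\eps}$ is therefore admissible as an $X$-valued function. Since $\|H_g\|\le\|g\|_X$, the operator-valued function $H_{y,\eps}$ is admissible too.

Let $\eps\ne0$. For $h\in L^1(0,\infty)\cap L^2$,
\[
(H_{y,\eps}h)(s)=\frac1{2\pi}\int_\R e^{iks}\,R(\eps k)e^{i\phi(y,k)}\Big(\int_0^\infty e^{iks'}h(s')\,ds'\Big)dk .
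\]
As $\phi$ is real, Plancherel's theorem and \eqref{eq:theta} give $\|H_{y,\eps}\|\le\theta$. The bound extends to $\eps=0$ by continuity.

Thus $B:=(I-H_{y,\eps}^2)^{-1}$ is smooth in $(y,\eps)$, and $\|B\|\le(1-\theta^2)^{-1}$. From $\partial B=B\,\partial(H_{y,\eps}^2)\,B$ we see that all derivatives of $B$ are bounded on $\Omega_M$. The Leibniz rule now shows that $U$ is admissible.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{th:main}}
Let $t>0$, let $\eps$ and $y$ be as in \eqref{eq:exact}, and put $\xi=(-1)^{n+1}x$, so that $y=\eps\xi$. By Lemma \ref{lem:mkdv}, equation \eqref{eq:M} with datum $g(s)=F(\xi+s,t)$ has a solution with $h(0)=w(\xi,t)=u(x,t)$.

Equation \eqref{eq:M} is invariant when $g(s)$ and $h(s)$ are replaced by $\eps^{-1}g(s/\eps)$ and $\eps^{-1}h(s/\eps)$. The substitution $k\mapsto\eps k$ in \eqref{eq:F} shows that the new datum is
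\[
\eps^{-1}F(\xi+s/\eps,t)=f(y+s,\eps)=g_{y,\eps}(s).
\]
By \eqref{eq:h0} and Lemma \ref{lem:U}, it follows that $\eps^{-1}u(x,t)=U(y,\eps)$, which is \eqref{eq:exact}.

Since $U$ is admissible, Taylor's formula gives, for every $m\ge0$,
\begin{equation}\label{eq:taylor}
u(x,t)=\sum_{j=1}^N\frac{\partial_\eps^{j-1}U(y,0)}{(j-1)!}\,\eps^j+\Boh\big(\eps^{N+1}(1+|y|)^{-m}\big),
\end{equation}
uniformly for $y\ge-M$ and $t\ge1$. This proves \eqref{eq:expansion}, with the smooth coefficients
\begin{equation}\label{eq:uj}
u_j(y)=(2n+1)^{-\frac j{2n+1}}\,\frac{\partial_\eps^{j-1}U(y,0)}{(j-1)!}.
\end{equation}

At $\eps=0$ the datum is $g_{y,0}(s)=ir(0)\Ai_{2n+1}(y+s)$, and $\|H_{y,0}\|<1$. Lemma \ref{lem:PII} and \eqref{eq:h0} therefore give $U(y,0)=q_{\AS,n}((-1)^{n+1}y;ir(0))$. This is \eqref{eq:u1}.
\qed

\subsection{Proof of Theorem \ref{th:airy}}
Since $R(k)=ir(k/2)$, formula \eqref{eq:jets} reads
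\begin{equation}\label{eq:jets2}
\partial_\eps^jf(y,0)=\frac{i\,r^{(j)}(0)}{(2i)^j}\Ai^{(j)}_{2n+1}(y).
\end{equation}
By hypothesis this vanishes identically for $j<\nu$. For fixed $y$, both $\|g_{y,\eps}\|_X$ and $\|H_{y,\eps}\|$ are then $\Boh(\eps^\nu)$, so \eqref{eq:U} gives $U-f=\Boh(\eps^{3\nu})$. Hence $\partial_\eps^jU(y,0)=\partial_\eps^jf(y,0)$ for $j<3\nu$, and \eqref{eq:airy} follows from \eqref{eq:uj} and \eqref{eq:jets2}.
\qed

\begin{remark}
The subleading term is also explicit when $r(0)\ne0$. By \eqref{eq:jets2}, $\partial_\eps g_{y,\eps}=\frac{r'(0)}{2ir(0)}\partial_yg_{y,\eps}$ at $\eps=0$. Since $U$ depends on $(y,\eps)$ only through $g_{y,\eps}$, the same relation holds for $U$. Therefore
\[
u_2(y)=(2n+1)^{-\frac1{2n+1}}\,\frac{r'(0)}{2ir(0)}\,u_1'(y).
\]
\end{remark}

\begin{remark}
That the leading term solves the Painlev\'e II hierarchy can also be read off from \eqref{eq:exact}. Put $W(z,\eps)=U((-1)^{n+1}z,\eps)$. Inserting $u=\eps W(\eps x,\eps)$ into \eqref{eq:mkdv} and using $\eps_t=-\eps^{2n+2}$, we get
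\[
\partial_z\big[(\partial_z+2W)\mathcal L_n[W_z-W^2]-zW\big]=\eps W_\eps,\qquad \eps>0 .
\]
Let $\eps\to0$ and integrate from $z=(-1)^{n+1}\infty$, where $W$ and its derivatives decay rapidly. This gives \eqref{eq:PII} for $W(\cdot,0)$.
\end{remark}

\end{document}
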